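\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,a4wide}
\usepackage{amsmath,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\upshape}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}
\numberwithin{equation}{section}

\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\Cs}{{$C^*$-al\-ge\-bra}}

\newenvironment{proof}[1][Proof:]
{\begin{trivlist}\item[]\textbf{#1} }
{\hbox{}\nobreak\hfill\quad\hbox{$\square$}\end{trivlist}}

\begin{document}

\title{Purely infinite $C^*$-algebras, real rank zero,\\ and Schur complements}
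\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We give a short proof of the theorem of Pasnicu and R\o rdam that a purely
infinite \Cs{} $A$ has real rank zero precisely when the compact-open sets
form a basis for $\Prim(A)$ and $K_0(J) \to K_0(J/I)$ is onto for all closed
two-sided ideals $I \subseteq J$ of $A$. Invertible self-adjoint approximants
are obtained directly, as Schur complements in a $3 \times 3$ operator matrix.
The proof does not require $A$ to be separable.
\end{abstract}

\section{Introduction} \label{sec:intro}

\noindent A \Cs{} has \emph{real rank zero}, in the sense of Brown and
Pedersen, \cite{BP}, if every self-adjoint element of its unitization is a
limit of invertible self-adjoint elements. Zhang proved in \cite{Zhang} that
all simple purely infinite \Cs s have this property. For the non-simple purely
infinite \Cs s of Kirchberg and R\o rdam, \cite{KR}, there are two
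obstructions, one in the topology of the primitive ideal space and one in
$K$-theory. Pasnicu and R\o rdam showed in \cite[Theorem~4.2]{PR} that, in the
separable case, there are no others. Their theorem has since been used in
classification, \cite{Bentmann}, and to decide when higher rank graph algebras
have real rank zero, \cite{PSS}, \cite{Pask}.

The proof in \cite{PR}, which is the only one we know of, constructs an
approximate unit of projections in each hereditary subalgebra. The hypotheses
are first shown to pass to hereditary subalgebras, with the help of Brown's
stable isomorphism theorem. Most of the work then goes into lifting projections
from quotients. The $K$-theoretical hypothesis only gives lifts in matrix
algebras, and bringing these back into the algebra takes a series of lemmas,
which rely on Cuntz' results on properly infinite projections and on
R\o rdam's results on the closure of the invertible elements.

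We work with invertible self-adjoint elements instead, and this makes all of
these steps unnecessary. Given a self-adjoint element $x$, we find a projection
$p$ such that $xp$ is small and $x$ is invertible modulo the ideal generated by
$p$. The $K$-theoretical hypothesis says that $x$ becomes invertible after we
add a scalar matrix as a direct summand and perturb by a matrix over this
ideal. We control neither the size of the matrices nor the norm of the
perturbation, and we do not need to. A Schur complement removes the extra
summand, whatever its size, and the perturbation is moved into the row and
column of $p$, where it can be scaled down without affecting invertibility.

The model for this argument is the proof of Zhang's theorem by Brown and
Pedersen, \cite[Proposition~3.9]{BP} (see also
\cite[Theorem~V.7.4]{Davidson}). There one also cuts down by a projection $p$
on which $x$ is small, and then uses the equivalence of $1-p$ with a
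subprojection of $p$ to write down an invertible matrix. Such an equivalence
need not exist in the non-simple case, and Proposition~\ref{prop:border} below
takes its place. That proposition is the new step. Schur complements were
already used to study real rank in \cite[Section~2]{BP}, and bordering an
operator to make it invertible is a classical device, see \cite{SZ}. The
construction of $p$, and the passage to a compact ideal, follow the ideas of
\cite[Proposition~2.7, Lemma~2.9 and Lemma~4.1]{PR}, which in turn build on the
scaling elements of Blackadar and Cuntz, \cite{BC}. We prove what we need of
this; no result from \cite{PR} is assumed.

Section~\ref{sec:compact} recalls the definitions and constructs the projection
$p$. Section~\ref{sec:lift} contains the lifting lemma and the matrix argument,
and the theorem is deduced in Section~\ref{sec:main}.

All ideals are closed and two-sided. We let $\wA$ denote $A$ with a new unit
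adjoined, also when $A$ is unital (in which case $\wA \cong A \oplus \C$, so
that the meaning of $\RR(A)=0$ is unchanged). A \emph{symmetry} is a
self-adjoint unitary, and $h_+$ is the positive part of a self-adjoint element
$h$.

\section{Compact ideals in purely infinite \Cs s} \label{sec:compact}

\noindent We first collect the standard facts that will be used.

\begin{remark}[Compact ideals] \label{rem:compact}
The ideals of $A$ correspond to the open subsets of $\Prim(A)$, and an ideal
$J$ is called \emph{compact} if its open set is compact. This means that every
upwards directed family of ideals whose union is dense in $J$ has $J$ as a
member. The compact ideals contained in an ideal $I$ form an upwards directed
family, and $\Prim(A)$ has a basis of compact-open sets if and only if the
union of this family is dense in $I$ for every $I$.

If a projection lies in the closure of a directed union of ideals, then its
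image modulo one of them has norm less than $1$, and so is zero. Ideals
generated by finitely many projections are therefore compact. In particular,
$\Prim(A)$ has a basis of compact-open sets if every ideal of $A$ is generated
by its projections, that is, if $A$ has \emph{property (IP)}.
\end{remark}

\begin{remark}[Comparison and pure infiniteness] \label{rem:pi}
For positive elements $a,b$ in a \Cs{}, $a \precsim b$ means that
$r_n^*br_n \to a$ for some sequence $(r_n)$ in the algebra. By
\cite[Proposition~2.4]{Ror} or \cite[Lemma~2.2]{KR2},
\begin{equation} \label{eq:cuntz}
a \precsim b, \;\; \eta > 0 \quad \Longrightarrow \quad
(a-\eta)_+ = r^*br \;\text{ for some } r.
\end{equation}
If $a$ is a projection, then $(a-1/2)_+ = a/2$, and so $a$ itself has the form
$r^*br$.

A \Cs{} $A$ is \emph{purely infinite} if it has no characters and
$a \precsim b$ whenever $a,b \in A^+$ and $a \in \overline{AbA}$. In that case
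$b \oplus b \precsim b \oplus 0$ in $M_2(A)$ for every $b \in A^+$, by
\cite[Theorem~4.16]{KR}. In particular, every projection $p \in A$ is
\emph{properly infinite}: there are $t_1,t_2, \ldots \in pAp$ with
$t_i^*t_j = \delta_{ij}p$. (We count $0$ as properly infinite.)
\end{remark}

\begin{lemma} \label{lm:proj}
Let $a$ be a positive element in a purely infinite \Cs{} $A$. Every compact
ideal $J \subseteq \overline{AaA}$ is generated by a projection
$p \in \overline{aAa}$.
\end{lemma}

\begin{proof}
The ideals generated by single positive elements of $J$ form an upwards
directed family with dense union in $J$, so $J = \overline{AbA}$ for some
$b \in J^+$. By compactness again, $J$ is generated by $c = (b-2\eta)_+$ for
some $\eta > 0$. Hence $b \oplus b \precsim b \oplus 0 \precsim c \oplus 0$,
and \eqref{eq:cuntz} gives $(r_{ij}) \in M_2(A)$ such that the elements
$s_j = c^{1/2}r_{1j} \in J$ satisfy
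$$s_i^*s_j = \delta_{ij}(b-\eta)_+, \qquad i,j = 1,2.$$
Put $h = (2\eta 1-b)_+$ and $v = s_1 + h$ in $\wA$. As $hs_1 = hs_2 = 0$, we
have
$$v^*v = (b-\eta)_+ + h^2, \qquad v^*s_2 = 0.$$
The first formula shows that $v^*v$ is invertible, so
$q = 1 - v(v^*v)^{-1}v^*$ is a projection. It belongs to $J$, because $v$ is
equal to $2\eta 1$ modulo $J$. The second formula gives $qs_2 = s_2$, whence
$s_2^*qs_2 = (b-\eta)_+ \ge c$. Thus $q$ generates $J$.

Finally, $q \precsim a$, so $q = r^*ar$ for some $r \in A$. The projection
$p = a^{1/2}rr^*a^{1/2}$ lies in $\overline{aAa}$ and is equivalent to $q$.
\end{proof}

\section{Lifting invertible self-adjoint elements} \label{sec:lift}

\noindent The \Cs s in this section need not be purely infinite. The following
terminology is from \cite{PR}.

\begin{definition} \label{def:liftable}
We call $A$ \emph{$K_0$-liftable} if the quotient mapping induces a surjection
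$K_0(J) \to K_0(J/I)$ for all ideals $I \subseteq J$ of $A$.
\end{definition}

\noindent Adjoining a unit adds the summand $\Z[1]$ to both groups, so it is
equivalent to ask that $K_0(\widetilde{J}) \to K_0(\widetilde{J}/I)$ be
surjective.

The next lemma is a routine translation of this condition. (The same reduction
from invertible elements to symmetries appears, for example, in
\cite[Lemma~3.1]{Bell}.)

\begin{lemma} \label{lm:lift}
Let $J$ be an ideal in a $K_0$-liftable \Cs{} $A$, and let $x \in \wA$ be
self-adjoint and invertible modulo $J$. Then there are $n \ge 1$ and a symmetry
$\sigma \in M_n(\C)$ such that $x \oplus \sigma$ is equal, modulo $M_{n+1}(J)$,
to an invertible self-adjoint element of $M_{n+1}(\wA)$.
\end{lemma}

\begin{proof}
Let $\pi$ denote the quotient mapping $\wA \to \wA/J$ and its matrix
amplifications, and put $q = 1_{(0,\infty)}(\pi(x))$. By assumption
$[q] = [\pi(r)] - [1_m]$ for some $m$ and some projection $r$ in a matrix
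algebra over $\wA$. Hence $q \oplus 1_{m+l}$ is equivalent to
$\pi(r \oplus 1_l)$ for some $l$. After adding zero summands, these two
projections are conjugate by a unitary homotopic to $1$, and such a unitary
lifts to a unitary (see \cite[Propositions~2.2.6 and~2.2.8, and
Lemma~2.1.7]{RLL}). There is therefore a projection $\rho \in M_n(\C)$, for
some $n \ge 1$, such that $q \oplus \rho$ lifts to a projection
$P \in M_{n+1}(\wA)$.

Lift $|\pi(x)|^{1/2}$ to a positive invertible element $g \in \wA$, by
exponentiating a self-adjoint lift of its logarithm. Then
$(g \oplus 1_n)(2P-1)(g \oplus 1_n)$ is an invertible self-adjoint lift of
$\pi(x) \oplus (2\rho-1)$.
\end{proof}

\begin{remark}[Schur complements] \label{rem:schur}
Consider an operator matrix on a direct sum of two Hilbert spaces, with an
invertible diagonal entry $\gamma$. The factorization
$$\begin{pmatrix} \alpha & \beta \\ \beta^* & \gamma \end{pmatrix}
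= \begin{pmatrix} 1 & \beta\gamma^{-1} \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} \alpha - \beta\gamma^{-1}\beta^* & 0 \\ 0 & \gamma \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ \gamma^{-1}\beta^* & 1 \end{pmatrix}$$
shows that the matrix is invertible if and only if
$\alpha - \beta\gamma^{-1}\beta^*$, the \emph{Schur complement} of $\gamma$, is
invertible; cf.\ \cite[Lemma~2.3]{BP}.
\end{remark}

\noindent We can now turn the stable lift of Lemma~\ref{lm:lift} into an
approximation inside the algebra.

\begin{proposition} \label{prop:border}
Let $p$ be a properly infinite projection in a unital \Cs{} $D$, put
$J = \overline{DpD}$, and let $x \in D$ be self-adjoint. Suppose that
$\sigma \in M_n(\C)$ is a symmetry and that $x \oplus \sigma$ is equal, modulo
$M_{n+1}(J)$, to an invertible self-adjoint element of $M_{n+1}(D)$. Then
$y = (1-p)x(1-p)$ is a limit of invertible self-adjoint elements of $D$.
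\end{proposition}

\begin{proof}
Put $X = (y+p) \oplus \sigma$. As $x - (y+p)$ belongs to $J$, there is a
self-adjoint $k \in M_{n+1}(J)$ such that $X + k$ is invertible.

We first factor the perturbation through $p$. Sums of elements $\xi p \zeta^*$,
where $\xi$ and $\zeta$ are columns in $D^{n+1}$, are dense in $M_{n+1}(J)$,
and
$$2(\xi p \zeta^* + \zeta p \xi^*)
= (\xi+\zeta)p(\xi+\zeta)^* - (\xi-\zeta)p(\xi-\zeta)^*.$$
Since the invertible elements form an open set, we may thus assume that
$k = \sum_{i=1}^m \lambda_i \xi_i p \xi_i^*$, with columns $\xi_i$ and signs
$\lambda_i = \pm 1$. Choose $t_1, \dots, t_m \in pDp$ with
$t_i^*t_j = \delta_{ij}p$, and put
$$w = \sum_{i=1}^m \xi_i t_i^*, \qquad
c = p - 2\sum_{\lambda_i = -1} t_it_i^*.$$
Then $w = wp$ is a column, $c$ is a symmetry in $pDp$, and $k = wcw^*$.

Represent $D$ faithfully and unitally on a Hilbert space $H$. Write
$H^{n+1} = (1-p)H \oplus L$, where $L = pH \oplus H^n$. In this decomposition
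$X = y \oplus d$, where $d = p \oplus \sigma$ is a symmetry on $L$. The
operator $w \colon pH \to H^{n+1}$ has components $w_1 \in (1-p)Dp$ and
$w_2 = (p \oplus 1_n)w$. Consider
$$T = \begin{pmatrix} y & 0 & w_1 \\ 0 & d & w_2 \\ w_1^* & w_2^* & -c
\end{pmatrix} \qquad \text{on} \qquad (1-p)H \oplus L \oplus pH.$$
The Schur complement of $-c$ is $X + wcw^* = X+k$, so $T$ is invertible. Hence
the Schur complement of $d$,
$$z = \begin{pmatrix} y & w_1 \\ w_1^* & -c - w_2^*dw_2 \end{pmatrix}
\qquad \text{on} \qquad (1-p)H \oplus pH = H,$$
is invertible too. As $w_2^*dw_2$ belongs to $pDp$, the operator $z$ is a
self-adjoint element of $D$, and it is invertible in $D$ by spectral
permanence. For $t > 0$ the elements
$$(1-p+tp)\,z\,(1-p+tp) \; = \; y + t(w_1+w_1^*) - t^2(c + w_2^*dw_2)$$
are therefore invertible and self-adjoint, and they tend to $y$ as $t \to 0$.
\end{proof}

\section{The main result} \label{sec:main}

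\noindent For separable \Cs s the following is \cite[Theorem~4.2]{PR}.

\begin{theorem} \label{thm:main}
A purely infinite \Cs{} $A$ has real rank zero if and only if $\Prim(A)$ has a
basis of compact-open sets and $A$ is $K_0$-liftable.
\end{theorem}

\begin{proof}
``If''. Let $x \in \wA$ be self-adjoint, with scalar part $\lambda$. In order
to approximate $x$ by invertible self-adjoint elements we may assume that
$\lambda \ne 0$. Let $0 < \ep < |\lambda|$. Then $a = (\ep 1-|x|)_+$ belongs to
$A$, and $|x| + a \ge \ep 1$. By Remark~\ref{rem:compact} there is a compact
ideal $J \subseteq \overline{AaA}$ such that $\|a+J\| < \ep$. It follows that
$|x|$, and hence $x$, is invertible modulo $J$.

By Lemma~\ref{lm:proj}, $J$ is generated by a projection
$p \in \overline{aAa}$, and $p$ is properly infinite by Remark~\ref{rem:pi}.
Lemma~\ref{lm:lift} and Proposition~\ref{prop:border}, with $D = \wA$, show
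that $(1-p)x(1-p)$ is a limit of invertible self-adjoint elements.

Let $f$ be the identity function on $\mathbb{R}$ truncated at $\pm\ep$. Then
$xa = f(x)a$, so $xp = f(x)p$ has norm at most $\ep$. Consequently
$$\|x - (1-p)x(1-p)\| \le \|px\| + \|(1-p)xp\| \le 2\ep.$$
As $\ep$ can be taken arbitrarily small, $\RR(A) = 0$.

``Only if''. This direction is standard and holds for all \Cs s. If
$\RR(A) = 0$, then each ideal $J$ of $A$ has an approximate unit of
projections, and $M_n(\widetilde{J})$ has real rank zero for all $n$
(\cite[Theorem~2.6, Corollary~2.8 and Theorem~2.10]{BP}). By the first fact and
Remark~\ref{rem:compact}, $\Prim(A)$ has a basis of compact-open sets. Let
$I \subseteq J$ be ideals, let
$\pi \colon M_n(\widetilde{J}) \to M_n(\widetilde{J}/I)$ be the quotient
mapping, and let $q$ be a projection in its range. By the second fact there is
an invertible self-adjoint $z \in M_n(\widetilde{J})$ with
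$\|\pi(z) - (2q-1)\| < 1$. The line segment from $2q-1$ to $\pi(z)$ consists of
invertible self-adjoint elements. Applying $1_{(0,\infty)}$ to it gives a
homotopy of projections from $q$ to $\pi\big(1_{(0,\infty)}(z)\big)$. Thus
$[q]$ lifts to $K_0(\widetilde{J})$, and $A$ is $K_0$-liftable.
\end{proof}

\noindent The consequence for tensor products with $\cO_2$ is deduced as in
\cite[Corollary~4.3]{PR}, now for arbitrary $A$.

\begin{corollary} \label{cor:O2}
For every \Cs{} $A$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\RR(A \otimes \cO_2) = 0$.
\item[{\rm (ii)}] $A \otimes \cO_2$ has property (IP).
\item[{\rm (iii)}] $\Prim(A)$ has a basis of compact-open sets.
\end{enumerate}
\end{corollary}

\begin{proof}
As $\cO_2$ is simple and nuclear, $I \mapsto I \otimes \cO_2$ is an isomorphism
between the ideal lattices of $A$ and $A \otimes \cO_2$ (see
\cite[Proposition~2.16]{BK}). Hence (iii) holds for $A$ if and only if it holds
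for $A \otimes \cO_2$, and (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) follow
from \cite[Theorem~2.6]{BP} and Remark~\ref{rem:compact}. The algebra
$A \otimes \cO_2$ is purely infinite, by \cite{KR}. It is $K_0$-liftable,
because its subquotients have the form $(J/I) \otimes \cO_2$ and so have
trivial $K$-theory. Theorem~\ref{thm:main} now gives (iii) $\Rightarrow$ (i).
\end{proof}

\end{document}
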